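\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Nonlinear stability in a local model for shallow water waves]
{\bf Nonlinear stability of smooth, peaked, and cusped traveling waves
in a local model for shallow water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every single-lobe traveling periodic wave of the
Locke--Pelinovsky model, whether smooth, peaked, or cusped, is nonlinearly
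orbitally stable in $H^1$ with respect to perturbations of any multiple
period. The result holds for all conservative solutions and for all times,
including the times of wave breaking, and comes with sharp H\"older exponents
up to one endpoint. A version with constants independent of the period extends
to localized perturbations. It also follows that smooth waves of any amplitude
are spectrally stable on the line. The proof writes a higher-order conserved
quantity as the integral of a nonnegative density.
\end{abstract}

\maketitle

\section{Introduction}

Equations of the Camassa--Holm type admit traveling periodic waves of three
kinds: smooth, peaked, and cusped. Locke and Pelinovsky \cite{LP} found all
three on a single branch in a local model, which they proposed as a simplified
description of Stokes waves in shallow water. The model is the Hunter--Saxton
equation \cite{HS} with linear dispersion, and it is integrable \cite{HNW}.

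Stability of these waves is known in special cases. The stability theorem of
\cite{LP} states that the smooth waves are linearly stable with respect to
co-periodic perturbations. Fan, Zhang, and Gao \cite{FZG} proved that smooth
waves of small amplitude are modulationally stable, that is, they have no
unstable spectrum near the origin for small Floquet exponents. Natali,
Pelinovsky, and Wang \cite{NPW} proved that the peaked wave is unstable in
$H^1\cap W^{1,\infty}$. On the other hand, one differentiation and a Galilean
shift turn the model into the $\mu$-Camassa--Holm equation \cite{KLM}, whose
peaked wave is orbitally stable in $H^1$ under co-periodic perturbations
\cite{CLL}. The question of stability of the cusped waves was raised in
\cite{LP}. The only stability theorem for cusps that we know of is due to
Palacios \cite{Pal} and concerns solitary waves of the Camassa--Holm equation.

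Here we treat all three kinds of waves at the nonlinear level, with no
restriction on the amplitude, for co-periodic, subharmonic, and localized
perturbations.

\subsection{The model and its traveling waves}

In the frame moving with the speed $c>0$, the model reads
\begin{equation}\label{model}
2c\,\partial_u\partial_t\eta=(c^2-2\eta)\partial_u^2\eta-(\partial_u\eta)^2+\eta .
\end{equation}
We put $s:=c^2/2$, $\tau:=t/c$, and $\T_N:=\R/2\pi N\mathbb{Z}$, and write
$\oint$ for the integral over $\T_N$. Periodic solutions of \eqref{model}
satisfy
\begin{equation}\label{constraint}
\oint(\eta+\eta_u^2)\,du=0 .
\end{equation}
Since solutions may break in finite time, we keep track of the measure $\mu$
which extends the density $\eta_u^2$, and write \eqref{model} as
\begin{equation}\label{system}
\eta_\tau=(s-\eta)\eta_u+v,\qquad
\mu_\tau=\big((s-\eta)\mu\big)_u+\eta\eta_u,\qquad
2v_u=\mu+\eta .
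\end{equation}
A \emph{conservative solution} on $\T_N$ consists of a function
$\eta\in C(\T_N\times\R)$ and a weakly continuous family of measures
$\mu(\tau)$ with the following properties:
\begin{itemize}
\item $\eta(\cdot,\tau)\in H^1(\T_N)$ and $\mu(\tau)\ge\eta_u^2\,du$ for every
$\tau$, with equality for $\tau=0$ and for almost every $\tau$;
\item \eqref{system} holds in distributions, with $v$ periodic and
$\oint v\,du=0$.
\end{itemize}
Times at which $\mu=\eta_u^2\,du$ are called \emph{regular}. Conservative
solutions on the line are defined in the same way, with $H^1_{\rm loc}$ in place
of $H^1$ and with a bounded $v$ in place of a periodic $v$ of zero mean.

A \emph{single-lobe wave} is an even $2\pi$-periodic continuous function $\phi$,
smooth on $(0,2\pi)$ and strictly decreasing on $(0,\pi)$, such that for some
$\E>0$,
\begin{equation}\label{wave}
2(s-\phi)(\phi')^2+\phi^2=2\E,\qquad
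\phi(\pi)=-\sqrt{2\E},\qquad \phi(0)=\min\{\sqrt{2\E},s\}.
\end{equation}
The wave is smooth if $2\E<s^2$ and peaked if $2\E=s^2$. It is cusped if
$2\E>s^2$, and then $|\phi'(u)|\asymp|u|^{-1/3}$ near $u=0$. By \cite{LP},
smooth waves exist for $c\in(1,c_*)$, where $c_*=\pi/(2\sqrt2)$, the peaked wave
exists for $c=c_*$, and cusped waves exist both on the continuation of this
branch and on a second branch. Each wave is a stationary conservative solution,
for which $v$ equals
\[
V:=-(s-\phi)\phi' .
\]

\subsection{Main results}

Throughout the paper, $\phi$ is an arbitrary single-lobe wave, and
\begin{equation}\label{alpha}
\alpha=1\ \text{ if $\phi$ is smooth},\qquad
\alpha\in(0,\tfrac12)\ \text{ if $\phi$ is peaked},\qquad
\alpha=\tfrac16\ \text{ if $\phi$ is cusped}.
\end{equation}

\begin{theorem}\label{thm-1}
For every $N\in\mathbb{N}$, there exist $\delta_N,C_N>0$ with the following
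property. If $\eta_0\in H^1(\T_N)$ satisfies \eqref{constraint} and
$\|\eta_0-\phi\|_{H^1(\T_N)}\le\delta_N$, then a global conservative solution
with the initial data $\eta_0$ exists, and every such solution satisfies
\begin{equation}\label{orbital}
\sup_{\tau\in\R}\ \inf_{\sigma\in\R}\
\|\eta(\cdot,\tau)-\phi(\cdot+\sigma)\|_{H^1(\T_N)}
\le C_N\|\eta_0-\phi\|_{H^1(\T_N)}^{\alpha}.
\end{equation}
If $N\ge2$, the bound \eqref{orbital} fails for every $\alpha>\frac12$ in the
peaked case and for every $\alpha>\frac16$ in the cusped case.
\end{theorem}

\begin{remark}
No sign condition on $1-4\eta_0''$ and no bound on $\|\eta_0'\|_{L^\infty}$ is
required. There is no conflict with \cite{NPW}, since the gradient of the
perturbation may become large on a small set.
\end{remark}

To obtain constants independent of $N$, we let the shift vary from cell to cell.
For a fixed $n\in\mathbb{N}$, define
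\[
I_j:=\big(2\pi j,\,2\pi(j+n)\big),\qquad
d_j(\eta):=\inf_{\sigma\in\R}\|\eta-\phi(\cdot+\sigma)\|_{H^1(I_j)},
\qquad j\in\mathbb{Z}.
\]

\begin{theorem}\label{thm-2}
There exist $\delta_0,C>0$, depending only on $\phi$, $\alpha$, and $n$, such
that the following holds.
\begin{itemize}
\item[(a)] Let $N\in\mathbb{N}$ be arbitrary, let $(\eta,\mu)$ be a conservative
solution on $\T_N$, and let $\eta_0,v_0$ be the initial values of $\eta,v$. If
$\delta:=\|\eta_0-\phi\|_{H^1(\T_N)}+\|v_0-V\|_{L^2(\T_N)}\le\delta_0$, then
\[
\sup_{\tau\in\R}\ \sum_{j=0}^{N-1}d_j(\eta(\cdot,\tau))^{2/\alpha}\le C\delta^2 .
\]
\item[(b)] Let $\eta_0,v_0$ be functions on $\R$ with
$2v_0'=(\eta_0')^2+\eta_0$. If
$\delta:=\|\eta_0-\phi\|_{H^1(\R)}+\|v_0-V\|_{L^2(\R)}\le\delta_0$, then there
is a global conservative solution on the line with the initial data $\eta_0$
such that
\[
\sup_{\tau\in\R}\ \sum_{j\in\mathbb{Z}}d_j(\eta(\cdot,\tau))^{2/\alpha}\le C\delta^2 .
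\]
\end{itemize}
\end{theorem}

\begin{remark}
The condition on $v_0$ in (b) plays the role of the constraint
\eqref{constraint}. If $\eta_0-\phi$ has compact support, then
$v_0-V\in L^2(\R)$ for some primitive $v_0$ if and only if
$\int_\R[\eta_0+(\eta_0')^2-\phi-(\phi')^2]\,du=0$.
\end{remark}

For a smooth wave, perturbations $e^{\lambda\tau}\hat\eta(u)$ of the linearized
equation satisfy
\begin{equation}\label{spectral}
2\lambda\hat\eta'+\mathcal{L}\hat\eta=0,\qquad
\mathcal{L}:=-\partial_u(c^2-2\phi)\partial_u-1+2\phi'' .
\end{equation}

\begin{theorem}\label{thm-3}
Let $\phi$ be the smooth wave with any speed $c\in(1,c_*)$. If
${\rm Re}\,\lambda\ne0$, then \eqref{spectral} has no nonzero bounded solution
on $\R$.
\end{theorem}

\begin{remark}
By Floquet theory, this is spectral stability in $L^2(\R)$. Compared with
\cite{FZG}, none of the amplitude, the spectral parameter, and the Floquet
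exponent has to be small.
\end{remark}

\subsection{Discussion}

It was observed in \cite{LP} that the coercivity of $\mathcal{L}$ under two
constraints would give nonlinear co-periodic stability of smooth waves, given a
suitable theory of $H^1$ solutions. That argument does not extend to
$N\ge2$, since $\phi'$ has $2N$ zeros on $\T_N$ and so $\mathcal{L}$ has at
least $2N-1$ negative eigenvalues. For singular waves, the coefficients of
$\mathcal{L}$ are themselves singular.

We use the next conserved quantity of the integrable hierarchy, which is
nonlocal but still defined on $H^1$. Higher conserved quantities were used for
subharmonic stability of smooth waves in other equations in
\cite{ND,GP,JP,CGP}. Integrability was used for smooth periodic waves of the
Camassa--Holm equation in \cite{Len}, and localized perturbations of periodic
waves of the KdV equation were treated in \cite{BR}. Our choice of the
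combination of conserved quantities, and the form of Theorem \ref{thm-2}, were
suggested by the sum rules for periodic Jacobi matrices \cite{DKS}.

We do not analyze the spectrum of a Hessian. Instead, we add a total derivative
to the conserved density and make it pointwise nonnegative whenever the curve
$u\mapsto(\eta,v)$ is close to the curve of the wave. This is the classical
calibration method, and it is in the spirit of the completion of squares in
\cite{CS,CLL,Pal}. The density is quadratic in $\eta_u$, so no bound on the
slope is needed. The inequality is pointwise, so the period plays no role.

We leave open the endpoint $\alpha=\frac12$ for the peaked wave, where our
proof loses a logarithm, and the best exponents for singular waves when $N=1$.
We also do not address uniqueness of solutions on the line.

Section \ref{sec-2} constructs the Lyapunov functional. Periodic perturbations
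are treated in Section \ref{sec-3} and localized perturbations in Section
\ref{sec-4}. Appendix \ref{app} contains the facts about conservative
solutions that we need.

\section{A Lyapunov functional for the traveling periodic waves}\label{sec-2}

The letters $C$ and $\gamma$ denote positive constants which may change from
line to line. They depend on $\phi$ but, unless stated otherwise, not on $N$.
The first lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-cons}
For every $\eta_0\in H^1(\T_N)$ satisfying \eqref{constraint}, there is a global
conservative solution. Every conservative solution on $\T_N$ conserves
\[
M:=\oint\eta\,du,\qquad
H:=\oint\eta^2du+2\oint\eta\,d\mu,\qquad
G:=2\oint v^2du+\oint\eta^2d\mu .
\]
\end{lemma}

We work with $y:=s-\eta$ and $Y:=s-\phi$. At regular times,
\begin{equation}\label{v-eq}
2v_u=y_u^2+s-y .
\end{equation}
Set
\[
K:=2\E-s^2,\qquad R(y):=K+2sy-y^2,\qquad P(y):=yR(y),\qquad D(y,v):=2v^2-P(y).
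\]
The wave is smooth, peaked, or cusped according as $K<0$, $K=0$, or $K>0$. It
satisfies
\begin{equation}\label{wave-Y}
V=YY',\qquad 2Y(Y')^2=R(Y),\qquad 2V'=(Y')^2+s-Y .
\end{equation}
The roots of $P$ are $0$ and $y_\pm:=s\pm\sqrt{2\E}$, with $y_+y_-=-K$. The
range of $Y$ is $[e_-,e_+]$, where $e_-:=\max\{0,y_-\}$ and $e_+:=y_+$. The map
$u\mapsto(Y,V)$ traces the closed curve
\[
\Gamma:=\{(y,v):\ D(y,v)=0,\ e_-\le y\le e_+\}.
\]
Let $\rho(y,v)$ be the distance to $\Gamma$. Put $\Gamma_0:=\Gamma$ if $K\ne0$
and $\Gamma_0:=\Gamma\setminus\{(0,0)\}$ if $K=0$. Then $\nabla D\neq0$ on
$\Gamma_0$. In particular, $\Gamma$ is smooth even for the cusped waves.

Define $z\in(e_-,e_+)$ by
\begin{equation}\label{z}
\int_{e_-}^{e_+}(z-y)\sqrt{P(y)}\,dy=0,
\end{equation}
and introduce the conserved quantity
\[
\Lambda:=G-(s+z)H+2(\E-sz)M+4\pi N\E(z-s).
\]
At regular times we have $\oint\eta_u^2\,du=-M$, and hence
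\begin{equation}\label{Lambda}
\Lambda=\oint\big[2v^2+(y^2+2zy)y_u^2-Ky-sy^2+zR(y)\big]du .
\end{equation}
Let $\Phi$ be a $C^1$ function near the curve $u\mapsto(y,v)$. Adding
$\partial_u[\Phi(y,v)-2y^2v]$ to the integrand and using \eqref{v-eq}, we get
\begin{equation}\label{density}
\Lambda=\oint\D(y,v,y_u)\,du,\qquad \D(y,v,q):=A_{11}q^2+2A_{12}q+A_{22},
\end{equation}
where the symmetric matrix $\A=(A_{ij})$ is given by
\begin{equation}\label{A}
A_{11}=2zy+\tfrac12\Phi_v,\qquad A_{12}=\tfrac12\Phi_y-2yv,\qquad
A_{22}=D+zR+\tfrac12(s-y)\Phi_v .
\end{equation}
Our aim is to choose $\Phi$ so that $\A\ge0$ near $\Gamma$.

The function
\[
r(y):=2P(y)^{-3/2}\int_{e_-}^y(z-w)\sqrt{P(w)}\,dw
\qquad\text{solves}\qquad 2Pr'+3P'r=4(z-y).
\]
By \eqref{z}, the lower limit can be either of $e_\pm$. The substitution
$w=e_\pm+\theta(y-e_\pm)$ shows that $r$ extends analytically across $e_\pm$
whenever this root of $P$ is simple. We take
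\begin{equation}\label{Phi}
\Phi=r(y)\,v\,(2v^2-3P(y))+g(y,v)\,vD^2,
\end{equation}
where $g$ is smooth near $\Gamma_0$ and agrees on $\Gamma_0$ with a smooth
function $g_0(y)$. Put
\begin{equation}\label{hk}
h:=\tfrac34r+g_0P,\qquad k:=\tfrac12r'-g_0P',\qquad\text{so that}\qquad
P'h+Pk=z-y .
\end{equation}
The next lemma reduces positivity of $\A$ to a Riccati inequality for $h$.

\begin{lemma}\label{lem-det}
For $\Phi$ as in \eqref{Phi}, we have
\begin{equation}\label{A-Gamma}
\A=z\begin{pmatrix}2y&-2v\\-2v&R\end{pmatrix}\quad\text{on }\Gamma_0,
\end{equation}
and $\det\A=\frac12D^2\,[\Xi(y)+\mathcal{O}(D)]$ near every compact part of
$\Gamma_0$, where
\[
\Xi:=z(k+2h')+4h+8(s-y)h^2-Pk^2 .
\]
Moreover,
\begin{equation}\label{ab}
P\,\Xi=z\mathfrak{a}-\mathfrak{b}^2,\qquad
\mathfrak{a}:=y+P'h+2Ph',\qquad \mathfrak{b}:=(K+y^2)h-y .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation of \eqref{Phi} gives $\Phi_y=4(y-z)v+D\beta_1$ and
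$\Phi_v=D\beta_2$, where
\[
\beta_1=2vk+D\tilde\beta_1,\qquad \beta_2=4h+D\tilde\beta_2
\]
with smooth $\tilde\beta_1,\tilde\beta_2$. This proves \eqref{A-Gamma}. Let
$\varkappa:=\partial_y\beta_2-\partial_v\beta_1$. The identity
$\Phi_{yv}=\Phi_{vy}$ reads
\begin{equation}\label{closed}
4(y-z)+4v\beta_1+P'\beta_2=D\varkappa .
\end{equation}
Using $P'=R+2y(s-y)$ and then \eqref{closed}, we find from \eqref{A} that
\begin{align*}
4\det\A&=2zD\big[4(y-z)+4v\beta_1+P'\beta_2\big]
+D^2\big[2\beta_2+(s-y)\beta_2^2-\beta_1^2\big]\\
&=D^2\big[2z\varkappa+2\beta_2+(s-y)\beta_2^2-\beta_1^2\big].
\end{align*}
Put $\tilde\beta:=4v\tilde\beta_1+P'\tilde\beta_2$. By \eqref{hk}, equation
\eqref{closed} gives $\varkappa=4k+\tilde\beta$, while the definition of
$\varkappa$ gives $\varkappa=4h'-2k-\tilde\beta$ on $\Gamma_0$. Hence
$\varkappa=k+2h'$ on $\Gamma_0$, and the last bracket equals $2\Xi$ there.

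Finally, \eqref{hk} and $K+y^2=2R-P'$ give $\mathfrak{a}=z+P(2h'-k)$ and
$\mathfrak{b}=2Rh+Pk-z$. Therefore
\[
z\mathfrak{a}-\mathfrak{b}^2=zP(k+2h')+4Rh(z-Pk-Rh)-P^2k^2 .
\]
Since $z-Pk-Rh=y[1+2(s-y)h]$, this is \eqref{ab}.
\end{proof}

\begin{lemma}\label{lem-Xi}
The function $g$ can be chosen so that $\Xi>0$ on $\Gamma_0$. If $K=0$, the
choice can be made so that
\begin{equation}\label{Phi-corner}
\Phi=\tfrac{16}{7}\,v\,\big(p|v|-2yp^2\big),\qquad p=p(y):=\sqrt{s-y/2},
\end{equation}
for $0<y\le s/2$. This formula extends $\Phi$ as a $C^1$ function to $y\le0$.
\end{lemma}

\begin{proof}
Let first $K\neq0$. Every smooth $h$ with $P'h=z-y$ at $y=e_\pm$ is of the form
\eqref{hk}, with $g=g_0=(h-\frac34r)/P$. For a root $e$ of $P$, put
\[
n_e(y):=(y-e)^2+P'(e),\qquad h_e(y):=\frac{y-e}{n_e(y)} .
\]
Expanding the cubic $P$ at $e$, we get $2P-(y-e)P'=(y-e)n_e$, that is,
$P'h_e=e-y+2P/n_e$. Thus the quantities in \eqref{ab} for $h=h_e$ are
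\[
\mathfrak{a}_e=e+4P'(e)P/n_e^2,\qquad \mathfrak{b}_e=(K+y^2)h_e-y .
\]
We have $n_0=y^2+K$ and $n_\pm:=n_{y_\pm}=y^2-2y_\pm y-K$. Moreover,
$P'(y_\pm)=\mp y_\pm(y_+-y_-)$ and $n_-^2-n_+^2=-4(y_+-y_-)P$. It follows that
\begin{equation}\label{abe}
\mathfrak{a}_0=\frac{4KP}{n_0^2},\qquad \mathfrak{b}_0=0,\qquad
\mathfrak{a}_{y_\pm}=y_\pm\frac{n_\mp^2}{n_\pm^2},\qquad
\mathfrak{b}_{y_\pm}=y_\pm\frac{n_\mp}{n_\pm}.
\end{equation}
On $[e_-,e_+]$, the denominators of $h_{e_\pm}$ do not vanish, since
\[
n_{e_-}\ge P'(e_-)>0,\qquad n_{e_+}\le(y_+-e_-)^2-y_+(y_+-y_-)<0 .
\]
Write $z=\theta e_++(1-\theta)e_-$ with $\theta\in(0,1)$, and take
$h=\theta h_{e_+}+(1-\theta)h_{e_-}$. Then $P'h=z-y$ at $e_\pm$, and
$\mathfrak{a},\mathfrak{b}$ are the same convex combinations of the values in
\eqref{abe}.

If $K>0$, then $e_-=0$ and $z=\theta y_+$, so that \eqref{ab} gives
\[
\Xi=\frac{4z(1-\theta)K}{(y^2+K)^2}>0 .
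\]
If $K<0$, then \eqref{ab} gives
\[
P\,\Xi=\theta(1-\theta)y_+y_-\Big(\frac{n_-}{n_+}-\frac{n_+}{n_-}\Big)^2
=\frac{16\,\theta(1-\theta)y_+y_-(y_+-y_-)^2}{n_+^2n_-^2}\,P^2,
\]
so that $\Xi\ge\gamma P$. Replacing $(h,k)$ by
$(h+\epsilon PP',\,k-\epsilon(P')^2)$ changes $\Xi$ by
$\epsilon z(P')^2+\mathcal{O}(\epsilon P)$. For small $\epsilon>0$, the new
$\Xi$ is positive on $[e_-,e_+]$.

Now let $K=0$. Then $P=y^2(2s-y)=2y^2p^2$, $z=8s/7$, and $r=4/(7y)$. Let $\chi$
be smooth and nonincreasing, with $\chi=1$ for $y\le s/2$ and $\chi=0$ for
$y\ge s$. Take
\[
g=-\frac{2\chi(y)}{7y(|v|+yp)^2},\qquad\text{so that}\qquad
\Phi=\frac{8v}{7y}\Big[v^2-3y^2p^2-\chi(y)(|v|-yp)^2\Big].
\]
The function $g$ is smooth near $\Gamma_0$, because $v\ne0$ at the points of
$\Gamma_0$ with $y\le s$, and \eqref{Phi-corner} holds where $\chi=1$. We have
$g_0=-\chi/(7yP)$ and $h=(3-\chi)/(7y)$. With $J:=(4+\chi)/7$, we find
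$\mathfrak{a}=yJ-2y(2s-y)J'$ and $\mathfrak{b}=-yJ$. For $0<y\le s$, this gives
$P\Xi\ge yJ(z-yJ)>0$, as $yJ\le5s/7$. For $s\le y\le2s$, it gives
$\Xi=16/(49y)>0$.
\end{proof}

From now on, $\Phi$ is fixed as in Lemma \ref{lem-Xi}. By \eqref{wave-Y} and
\eqref{A-Gamma}, we have $\D(Y,V,Y')=0$ almost everywhere, so $\Lambda=0$ at the
wave. To state the lower bound on $\D$, we put $\B_b:=[-b,b]^2$ and denote by
\[
\Pi(q):=\frac1{1+q^2}\begin{pmatrix}q^2&q\\q&1\end{pmatrix}
\]
the orthogonal projector onto the vector $(q,1)$.

\begin{lemma}\label{lem-coercive}
There exist $\rho_0>0$ and, if $K=0$, a number $b_0\in(0,s/2)$ such that the
following holds on $\U:=\{\rho\le\rho_0\}$ for all $q\in\R$.
\begin{itemize}
\item[(i)] On $\U$ if $K\ne0$, and on $\U\setminus\B_{b_0/2}$ if $K=0$, there is
a Lipschitz matrix function $\Pi_*(y,v)$ such that
$\D\ge\gamma(1+q^2)\big(\rho^2+|\Pi(q)-\Pi_*|^2\big)$.
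\item[(ii)] If $K=0$, then
$\D\ge\gamma(1+q^2)\rho^2+\gamma|v|\big(q-\sgn(v)p(y)\big)^2$ on $\B_{b_0}$.
\item[(iii)] If $K<0$, then $y\ge\gamma$ and $\D\ge\gamma(yq-v)^2$.
\end{itemize}
In particular, $\D\ge\gamma(1+q^2)\rho^2$ on $\U$ in all cases.
\end{lemma}

\begin{proof}
We start with (ii), which fixes $b_0$. Since $\D$ is invariant under
$(v,q)\mapsto(-v,-q)$, we may assume $v\ge0$. Put $f:=q-p$ and $\omega:=v-yp$.
Substitution of \eqref{Phi-corner} into \eqref{A} gives
\[
7A_{11}=16pv+8y^2,\qquad 7(A_{11}p+A_{12})=-2\omega(4y+v/p),\qquad
7\D(y,v,p)=10\omega^2 .
\]
Hence
\[
7\D=(16pv+8y^2)f^2-4(4y+v/p)f\omega+10\omega^2 .
\]
We use $16|yf\omega|\le7y^2f^2+\frac{64}7\omega^2$ and
$4|vf\omega|/p\le Cv^2f^2+\frac37\omega^2$. For small $b_0$, this yields
\[
7\D\ge(15pv+y^2)f^2+\tfrac37\omega^2 .
\]
We have $\rho^2\le y^2+v^2\le y^2+v$, since $(0,0)\in\Gamma$. We also have
$\rho\le C|\omega|$. Indeed, $(y,yp)\in\Gamma$ if $y\ge0$, while
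$\omega=v+|y|p$ if $y<0$. As $1+q^2\le C(1+f^2)$, (ii) follows.

For (i), the matrix \eqref{A-Gamma} has zero determinant and positive trace on
$\Gamma_0$, and $|D|\asymp\rho$ near compact parts of $\Gamma_0$. By Lemmas
\ref{lem-det} and \ref{lem-Xi}, for small $\rho_0$ the eigenvalues of $\A$
satisfy $\lambda_1-\lambda_2\ge\gamma$ and $\lambda_2\ge\gamma\rho^2$. The
spectral projector $\Pi_*$ of $\lambda_2$ is smooth. With the Frobenius norm,
\[
\frac{\D}{1+q^2}={\rm tr}(\A\,\Pi(q))
=\lambda_2+\tfrac12(\lambda_1-\lambda_2)|\Pi(q)-\Pi_*|^2,
\]
which proves (i).

If $K<0$, then $y\ge y_->0$ on $\Gamma$, and \eqref{A-Gamma} equals
$\frac{2z}y(y,-v)^T(y,-v)$. Hence $(y,-v)\Pi_*=\mathcal{O}(\rho)$ on $\U$. Since
$(yq-v)^2=(1+q^2)|(y,-v)\Pi(q)|^2$, (iii) follows from (i).
\end{proof}

The last lemma of this section bounds $\Lambda$ from above.

\begin{lemma}\label{lem-upper}
Let $(y,v)$ satisfy \eqref{v-eq} on $\T_N$, and let
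$\delta:=\|y-Y\|_{H^1(\T_N)}+\|v-V\|_{L^2(\T_N)}\le1$. Then
$\|y-Y\|_{L^\infty}+\|v-V\|_{L^\infty}\le C\delta$ and $|\Lambda|\le C\delta^2$.
\end{lemma}

\begin{proof}
Put $\hat y:=y-Y$ and $\hat v:=v-V$, so that
$2\hat v_u=2Y'\hat y_u+\hat y_u^2-\hat y$. The right-hand side has $L^1$ norm at
most $C\delta$ on each cell of length $2\pi$, and the first bound follows.

Expand \eqref{Lambda} in $(\hat y,\hat v)$. The constant term vanishes. The
terms of degree at least two are $\mathcal{O}(\delta^2)$, because
$\oint(Y')^2\hat y^2\,du\le C\|\hat y\|_{H^1}^2$ by the Sobolev inequality on
each cell. The linear terms are
\[
\oint\Big\{4V\hat v+2(Y^2+2zY)Y'\hat y_u
+\big[2(Y+z)(Y')^2-K-2sY+2z(s-Y)\big]\hat y\Big\}du .
\]
Since $4V=2(Y^2)'$, we have
$\oint4V\hat v\,du=-\oint Y^2(2Y'\hat y_u+\hat y_u^2-\hat y)\,du$. By
\eqref{wave-Y}, the linear terms therefore equal
$\oint[4z(V\hat y)_u-Y^2\hat y_u^2]\,du=\mathcal{O}(\delta^2)$.
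\end{proof}

\section{Stability with respect to periodic perturbations}\label{sec-3}

We first show that the integral of $\D$ over an interval controls the distance
to the orbit of the wave on that interval.

\begin{lemma}\label{lem-dist}
Let $I$ be an interval of length $2\pi n$. Let $y\in H^1(I)$ and
$v\in W^{1,1}(I)$ satisfy \eqref{v-eq}, with $(y,v)\in\U$ on $I$. If
$\int_I\D(y,v,y_u)\,du\le\eps^2$ for some $\eps>0$, then
\[
\inf_{\sigma\in\R}\|y-Y(\cdot+\sigma)\|_{H^1(I)}\le C\eps^\alpha,
\]
where $C$ depends only on $\phi$, $\alpha$, and $n$.
\end{lemma}

\begin{proof}
Since $\U$ is bounded, \eqref{v-eq} gives $\int_Iy_u^2\,du\le C$. So we may
assume that $\eps$ is small. Introduce the parameter $\xi$ by
$d\xi=(1+y_u^2)\,du$. The $\xi$-length of $I$ lies in $[2\pi,C]$, and
\begin{equation}\label{xi-ode}
\frac{d}{d\xi}(u,y,v)
=\Big(\Pi_{22},\ \Pi_{12},\ \tfrac12\Pi_{11}+\tfrac12(s-y)\Pi_{22}\Big),
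\qquad \Pi=\Pi(y_u).
\end{equation}
In particular, $(u,y,v)$ is Lipschitz in $\xi$.

\smallskip
\emph{Step 1: uniform bounds for $K\ne0$.} Replacing $\Pi$ by $\Pi_*(y,v)$ in
\eqref{xi-ode} defines a Lipschitz vector field. By Lemma
\ref{lem-coercive}(i), our curve is an integral curve of this field up to an
error of size $C\eps$ in $L^2(d\xi)$, and $\rho\le C\eps$ at some point
$u_0\in I$. The wave, with its own parameter $\xi$, is an exact integral curve,
since $\D$ vanishes along it. Translate the wave so that $(Y,V)(u_0)$ is a point
of $\Gamma$ nearest to $(y,v)(u_0)$. By Gronwall's inequality in $\xi$, for
every $u\in I$ there is $\bar u$ such that
\begin{equation}\label{shadow}
|u-\bar u|+|y(u)-Y(\bar u)|+|v(u)-V(\bar u)|\le C\eps .
\end{equation}

If $K<0$, then $Y$ and $V$ are Lipschitz, so $|y-Y|+|v-V|\le C\eps$ on $I$.
Writing
\[
y_u-Y'=\frac{yy_u-v}{y}+\frac vy-\frac VY
\]
and using Lemma \ref{lem-coercive}(iii), we get $\|y_u-Y'\|_{L^2(I)}\le C\eps$.
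This finishes the smooth case. If $K>0$, then $Y\in C^{2/3}$ and $V\in C^{1/3}$
by \eqref{wave-Y}, so that
\begin{equation}\label{sup-cusp}
\|y-Y\|_{L^\infty(I)}\le C\eps^{2/3},\qquad
\|v-V\|_{L^\infty(I)}\le C\eps^{1/3}.
\end{equation}

\smallskip
\emph{Step 2: uniform bounds for $K=0$.} Put $\eps_1:=\eps|\log\eps|^{1/2}$. We
claim that, after a translation of the wave,
\begin{equation}\label{sup-peak}
\|y-Y\|_{L^\infty(I)}+\|v-V\|_{L^\infty(I)}\le C\eps_1 .
\end{equation}
Cut $I$ into a bounded number of pieces of $\xi$-length between $\ell/2$ and
$\ell$, where $\ell$ is a small constant. Each piece $I'$ contains a point with
$\rho\le C\eps$, and we translate the wave at this point as in Step 1. If $\ell$
and $\eps$ are small, the piece and the corresponding arc of the wave lie either
both outside $\B_{b_0/2}$ or both in $\B_{b_0}$. In the first case, the proof of
\eqref{shadow} applies. It gives \eqref{sup-peak} on $I'$, since $Y$ and $V$ are
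Lipschitz.

In the second case, $2v_u\ge y_u^2+s/2$ on $I'$. Thus $v$ is increasing and
$(1+y_u^2)\,du\le C\,dv$. By Lemma \ref{lem-coercive}(ii), the function
$f:=y_u-\sgn(v)p(y)$ satisfies $\int_{I'}|v|f^2du\le C\eps^2$. Hence
\begin{gather*}
\int_{\{|v|\le\eps\}}(|f|+f^2)\,du\le C\eps,\qquad
\int_{\{|v|>\eps\}}f^2\,du\le C\eps,\\
\int_{\{|v|>\eps\}}|f|\,du\le
C\eps\Big(\int_\eps^{b_0}\frac{dv}{v}\Big)^{1/2}\le C\eps_1 .
\end{gather*}
It follows that the equations
\[
y_u=\sgn(v)p(y),\qquad 2v_u=2s-\tfrac32y
\]
hold up to errors of size $C\eps_1$ in $L^1(I')$. The wave solves them exactly.
Let $m_1:=\sup_{I'}|y-Y|$ and $m_2:=\sup_{I'}|v-V|$. The signs of $v$ and $V$
can differ only where $|V|\le m_2$. This set has measure at most $Cm_2$, since
$V'\ge s/4$. Integrating the two equations, we get
\[
m_1\le C(\eps_1+\ell m_1+m_2),\qquad m_2\le C(\eps_1+\ell m_1).
\]
For small $\ell$, this gives \eqref{sup-peak} on $I'$.

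The map $u\mapsto(Y,V)$ is bi-Lipschitz from $\T_1$ onto $\Gamma$. Indeed, it is
injective, it is a smooth immersion away from the crest, and $V'\ge s/4$ near
the crest. Comparing two adjacent pieces at their common endpoint, we see that
their translations differ by at most $C\eps_1$ modulo $2\pi$. So one translation
serves for all pieces, and \eqref{sup-peak} holds on $I$.

\smallskip
\emph{Step 3: the derivative for $K\ge0$.} For any $\psi\in BV(I)$, equation
\eqref{v-eq} gives
\[
\int_I(y_u-\psi)^2du-\int_I(Y'-\psi)^2du
=\int_I\big[2(v-V)_u+(y-Y)-2\psi\,(y-Y)_u\big]du .
\]
Integrating by parts in the last term, we obtain
\begin{equation}\label{BV}
\|y_u-Y'\|_{L^2}^2\le4\|Y'-\psi\|_{L^2}^2+C\|v-V\|_{L^\infty}
+C(1+\|\psi\|_{BV})\|y-Y\|_{L^\infty}.
\end{equation}
If $K=0$, take $\psi=Y'$. Then \eqref{sup-peak} bounds \eqref{BV} by
$C\eps_1\le C\eps^{2\alpha}$. If $K>0$, take $\psi=0$ within distance $\eps$ of
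the crests and $\psi=Y'$ elsewhere. Between crests, $Y''=-\frac14(1+K/Y^2)<0$.
Hence $\|\psi\|_{BV}\le C\eps^{-1/3}$ and
$\|Y'-\psi\|_{L^2}^2\le C\eps^{1/3}$. Then \eqref{sup-cusp} bounds \eqref{BV} by
$C\eps^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}(a)]
By Lemmas \ref{lem-cons} and \ref{lem-upper}, $\Lambda\le C\delta^2$ at all
times. We show that the curve $(y,v)$ stays in $\U$. Since $v$ may jump at times
which are not regular, let
\[
\mathcal{R}(\tau):=\max\{\rho(y(u,\tau),w):\ u\in\T_N,\
v(u-,\tau)\le w\le v(u+,\tau)\}.
\]
Locally in time, $v+Cu$ is nondecreasing in $u$ for a large $C$, and it is
continuous in $\tau$ with values in $L^1_{\rm loc}$. For monotone functions,
convergence in $L^1_{\rm loc}$ implies local Hausdorff convergence of the graphs
with the jumps filled in. As $y$ is continuous, $\mathcal{R}$ is continuous.
Lemma \ref{lem-upper} gives $\mathcal{R}(0)\le C\delta$.

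Let $\tau$ be a regular time with $\mathcal{R}(\tau)\le\rho_0$. By
\eqref{xi-ode}, $\rho(y,v)$ is uniformly Lipschitz in $\xi$. So
\eqref{density} and Lemma \ref{lem-coercive} give
\[
\mathcal{R}(\tau)^3\le C\oint\rho^2\,d\xi\le C\Lambda\le C\delta^2 .
\]
If $\delta_0$ is small, then $\mathcal{R}(\tau)\notin(\rho_0/2,\rho_0)$ at
regular times. These times are dense, so $\mathcal{R}\le\rho_0/2$ for all $\tau$
by continuity.

At a regular time, Lemma \ref{lem-dist} now yields
\[
\sum_{j=0}^{N-1}d_j(\eta)^{2/\alpha}\le C\sum_{j=0}^{N-1}\int_{I_j}\D\,du
=Cn\Lambda\le C\delta^2 .
\]
The map $\tau\mapsto\eta(\cdot,\tau)$ is weakly continuous in $H^1$. Each $d_j$
is weakly lower semicontinuous, because the orbit of $\phi$ is compact in
$H^1(I_j)$. Hence the bound extends to all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Existence is part of Lemma \ref{lem-cons}. Since $v_0-V$ has zero mean,
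\eqref{v-eq} gives $\|v_0-V\|_{L^2}\le C_N\|\eta_0-\phi\|_{H^1}$. So
\eqref{orbital} follows from Theorem \ref{thm-2}(a) with $n=N$.

To prove that the exponents cannot be increased, we move one crest relative to
another. Let $N\ge2$ and $K\ge0$. Take $f\in C^\infty(\T_N)$ with $f=1$ on
$[-1,1]$ and $f=0$ on $[2\pi-1,2\pi+1]$. Put $\eta_0=\phi+\delta f+\kappa$,
where the constant $\kappa=\mathcal{O}(\delta)$ is fixed by \eqref{constraint}.
Let $(X,U,a,b)$ be the solution of the Lagrangian system \eqref{lagr} with this
initial data, and let bars denote the solution with the initial data $\phi$. By
\eqref{orbital}, the latter is a translate of $\phi$ at each time, and so it is
stationary by \eqref{system}. For $\tau\in[0,1]$, Lipschitz dependence on the
data in \eqref{lagr} gives
\[
\|U-\bar U\|_{L^\infty}+\|b-\bar b\|_{L^2}\le C\delta,\qquad
X-\bar X=\tau(\delta f+\kappa)+\mathcal{O}(\delta\tau^2).
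\]
Fix a small $\theta>0$ and then a much smaller $\tau_0>0$, and let
$\delta\to0$. Choose a regular time $\tau\in[\tau_0,2\tau_0]$ and put
$\ell:=\theta\delta\tau$. For $j=0,1$, let $S_j$ be the set of labels with
$|\bar X-2\pi j|\le\ell$. On $S_j$ we have $|X-\bar X-\sigma_j|\le\ell$, where
$\sigma_0=\tau(\delta+\kappa)$ and $\sigma_1=\tau\kappa$.

Consider any translate $\phi_\sigma=\phi(\cdot+\sigma)$. Since
$\sigma_0-\sigma_1=\delta\tau$, one of the two points $2\pi j+\sigma_j$ is at
distance at least $\delta\tau/2$ from all crests of $\phi_\sigma$. Let $I'$ be
the interval of radius $2\ell$ around that point. It contains $X(S_j)$.

If $K>0$, then
\[
\|\eta_u\|_{L^2(I')}\ge\|b\|_{L^2(S_j)}\ge\|\phi'\|_{L^2(-\ell,\ell)}-C\delta
\ge\gamma\ell^{1/6},
\]
whereas $\|\phi_\sigma'\|_{L^2(I')}^2\le C\ell(\delta\tau)^{-2/3}
=C\theta^{2/3}\ell^{1/3}$. For small $\theta$, we get
$\|\eta-\phi_\sigma\|_{H^1}\ge\gamma\delta^{1/6}$.

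If $K=0$, then $\bar a,\bar b$ are bounded and $\bar a\ge\frac12$. The linear
equations for $(a,b)$ give $|a-\bar a|+|b-\bar b|\le C\delta$ pointwise. Hence
$\eta_u(X)=b/a=\phi'(\bar X)+\mathcal{O}(\delta)$. Thus $\eta_u$ is within
$\mathcal{O}(\delta)$ of $\phi'(0-)$ on one subinterval of $I'$ of length
$\ell$, and of $\phi'(0+)$ on another. On the other hand, $\phi_\sigma'$ varies
by $\mathcal{O}(\delta)$ on $I'$. This gives
$\|\eta-\phi_\sigma\|_{H^1}\ge\gamma\delta^{1/2}$.

Both bounds are uniform in $\sigma$, while $\|\eta_0-\phi\|_{H^1}\le C\delta$.
\end{proof}

\section{Stability with respect to localized perturbations}\label{sec-4}

Both remaining results are obtained from the periodic case by letting the
period grow.

\begin{proof}[Proof of Theorem \ref{thm-2}(b)]
Put $\hat\eta:=\eta_0-\phi$ and $\hat v:=v_0-V$. Then $2\hat v'=F(\hat\eta)$,
where $F(w):=w+2\phi'w'+(w')^2$. As in Lemma \ref{lem-upper}, $\hat v$ tends to
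zero at infinity. Since $\phi''\not\equiv\frac12$ on $(0,2\pi)$, there is
$\psi\in C_c^\infty(0,2\pi)$ with $\int(\psi+2\phi'\psi')\,du\ne0$. Let $\chi_m$
be cutoffs with uniformly bounded derivatives, equal to one on
$[-2\pi m,2\pi m]$ and supported within distance one of this interval. Define
\[
\hat\eta_m:=\chi_m\hat\eta+\kappa_m^+\psi(\cdot-2\pi(m+1))
+\kappa_m^-\psi(\cdot+2\pi(m+2)).
\]
Let $\hat v_m$ be the primitive of $\frac12F(\hat\eta_m)$ which equals $\hat v$
on $[-2\pi m,2\pi m]$. Each condition $\hat v_m(\pm2\pi(m+2))=0$ is a quadratic
equation for $\kappa_m^\pm$. Its linear coefficient is fixed and nonzero, and
its constant term tends to zero. So it has a solution $\kappa_m^\pm\to0$. The
function $\phi+\hat\eta_m$, extended periodically from
$[-2\pi(m+2),2\pi(m+2)]$, then satisfies \eqref{constraint} with $N=2m+4$.
Removing the mean of $\hat v_m$ does not increase its $L^2$ norm, so the size of
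this data in Theorem \ref{thm-2}(a) is at most $\delta+o(1)$. After decreasing
$\delta_0$, part (a) applies.

Let $(X_m,U_m,a_m,b_m)$ and $Z_m$ be the corresponding solutions of
\eqref{lagr}. Their curves stay in $\U$, so $U_m$ and $Z_m$ are bounded
uniformly in $m$ and $\tau$. On any compact set of labels and for large $m$, the
initial data do not depend on $m$, and
$|a_m|+|b_m|\le Ce^{C|\tau|}(1+|\eta_0'|)$. Since $\partial_xU_m=a_mb_m$ and
$\partial_\tau U_m=Z_m$, the functions $U_m$ are locally equicontinuous. Along a
subsequence, $U_m$ converges locally uniformly and $Z_m$ converges weak-$*$ in
$L^\infty$. Then $X_m$ converges locally uniformly, and the linear equations for
$(a_m,b_m)$ give convergence in $L^2_{\rm loc}$, locally uniformly in $\tau$.

The limit satisfies \eqref{lagr}, \eqref{lagr-id}, and $|X-x|\le C|\tau|$. So it
defines a conservative solution $(\eta,\mu)$ on the line, as in Appendix
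\ref{app}. For each $\tau$, the periodic solutions converge to
$\eta(\cdot,\tau)$ weakly in $H^1_{\rm loc}$. The bound follows from part (a),
the lower semicontinuity of $d_j$, and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Fix $N$. The set \eqref{constraint} is the graph
$\eta=w-\frac1{2\pi N}\oint w_u^2\,du$ over the functions $w$ of zero mean. In
this coordinate, the equation is $w_\tau=\mathcal{V}(w):=v-yy_u$, and both
$\mathcal{V}$ and $\Lambda$ are polynomial in $w$. For smooth $w$, the
computation in Appendix \ref{app} gives $d\Lambda(w)[\mathcal{V}(w)]=0$. Near
the wave, Lemma \ref{lem-coercive}(iii) gives
$\Lambda(w)\ge\gamma\|\mathcal{V}(w)\|_{L^2}^2$, and both sides vanish at the
wave. Let $\mathcal{H}$ be the Hessian of $\Lambda$, and let $\mathcal{V}'$ be
the derivative of $\mathcal{V}$, both at the wave. Expanding the two relations
to second order, we get
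\begin{equation}\label{hess}
{\rm Re}\,\mathcal{H}(\bar w,\mathcal{V}'w)=0,\qquad
\mathcal{H}(\bar w,w)\ge\gamma\|\mathcal{V}'w\|_{L^2}^2
\end{equation}
for real, and hence for complex, smooth $w$ of zero mean.

Let $\hat\eta\ne0$ be a $2\pi N$-periodic solution of \eqref{spectral} with
$\lambda\ne0$. Pairing \eqref{spectral} with $\phi'\in\ker\mathcal{L}$ gives
$\oint\phi'\hat\eta'\,du=0$. Integrating \eqref{spectral} then gives
$\oint\hat\eta\,du=0$. Thus $\hat\eta$ is tangent to the graph, with coordinate
$w=\hat\eta$. The function $\mathcal{V}'\hat\eta$ has zero mean, and its
derivative is $-\frac12\mathcal{L}\hat\eta=\lambda\hat\eta'$. Hence
$\mathcal{V}'\hat\eta=\lambda\hat\eta$, and \eqref{hess} implies
${\rm Re}\,\lambda=0$.

Now let $\mathcal{M}(\lambda)$ be the monodromy matrix of \eqref{spectral} over
one period $2\pi$. The function
$\Delta(\lambda,\kappa):=\det(\mathcal{M}(\lambda)-e^{2\pi i\kappa})$ is entire
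in $\lambda$. A nonzero bounded solution exists if and only if
$\Delta(\lambda,\kappa)=0$ for some $\kappa\in\R$. We have just shown that this
is impossible for ${\rm Re}\,\lambda\ne0$ and rational $\kappa$. Let $\kappa$ be
irrational. The matrix $\mathcal{M}(0)$ has determinant one and the eigenvalue
one, so $\Delta(0,\kappa)=(1-e^{2\pi i\kappa})^2\ne0$. Thus
$\Delta(\cdot,\kappa)\not\equiv0$. By Hurwitz's theorem, a zero with
${\rm Re}\,\lambda\ne0$ would persist for nearby rational $\kappa$, which is a
contradiction.
\end{proof}

\appendix

\section{Conservative solutions}\label{app}

This appendix proves Lemma \ref{lem-cons}. The construction uses the Lagrangian
method of \cite{BC}. Global conservative solutions of \eqref{model} have been
obtained before, see the references in \cite{DL}. We include a short proof
because Sections \ref{sec-3} and \ref{sec-4} use the Lagrangian system.

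\emph{Existence.} For $X-x,\,U\in C(\T_N)$ and $a,b\in L^2(\T_N)$, consider
\begin{equation}\label{lagr}
X_\tau=U-s,\qquad U_\tau=Z,\qquad a_\tau=\tfrac12b,\qquad b_\tau=\tfrac12Ua,
\end{equation}
with the initial data $(X,U,a,b)=(x,\eta_0,1,\eta_0')$. Here $Z$ is the periodic
function defined by
\[
2Z_x=b^2+Ua^2-\frac{m\,a^2}{\oint a^2dx},\qquad
m:=\oint(b^2+Ua^2)\,dx,\qquad \oint Za^2dx=0 .
\]
The right-hand side of \eqref{lagr} is Lipschitz on bounded sets on which
$\oint a^2dx$ is bounded below. So a local solution exists. The function
$w:=U_x-ab$ satisfies $\|w_\tau\|_{L^1}=|m|/2$, while $m_\tau=-2\oint Uw\,dx$.
Both $w$ and $m$ vanish initially, by \eqref{constraint}, and hence for all
times. It follows that
\begin{equation}\label{lagr-id}
X_x=a^2,\qquad U_x=ab,\qquad 2Z_x=b^2+Ua^2 .
\end{equation}
Consequently, $\oint a^2dx=2\pi N$, and $\oint b^2dx=-\oint Ua^2dx$ is constant.
By \eqref{lagr-id}, $U$ and $Z$ are bounded uniformly in time, so the solution
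is global.

Define $\eta(X,\tau):=U$, and let $\mu(\tau)$ be the push-forward of $b^2dx$
under $X(\cdot,\tau)$. By \eqref{lagr-id}, $\eta$ is well defined and
continuous, $\eta_u(X)=b/a$ almost everywhere on $\{a\ne0\}$, and
$\mu-\eta_u^2du$ is the push-forward of $b^2\mathbf{1}_{\{a=0\}}dx$. For a fixed
$x$, the vector $(a,b)$ solves a linear system and never vanishes, so the zeros
of $a(x,\cdot)$ are simple. By Fubini's theorem, almost every time is regular.
At these times, $Z=v(X)$. Differentiating $\int\psi(X)Ua^2dx$ and
$\int\psi(X)b^2dx$ in $\tau$ for a test function $\psi$, we obtain
\eqref{system}.

\emph{Conservation laws.} Let $(\eta,\mu)$ be any conservative solution on
$\T_N$. Locally in time, $\eta_u$ and $\eta_\tau$ are bounded in $L^2$ and $v$
is bounded. The first equation of \eqref{system} gives
\begin{equation}\label{c1}
\frac{d}{d\tau}\oint\eta\,du=0,\qquad
\frac{d}{d\tau}\oint\eta^2du=2\oint\eta v\,du .
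\end{equation}
Let the superscript $\epsilon$ denote mollification in $u$ at the scale
$\epsilon$. Testing the second equation with $(\eta^\epsilon)^j$ for $j=1,2$, we
get
\[
\frac{d}{d\tau}\oint(\eta^\epsilon)^jd\mu
=j\oint(\eta^\epsilon)^{j-1}
\big[v^\epsilon+\eta\eta_u^\epsilon-(\eta\eta_u)^\epsilon\big]d\mu
+\oint(\eta^\epsilon)^j\eta\eta_u\,du .
\]
The commutator satisfies
\[
|\eta\eta_u^\epsilon-(\eta\eta_u)^\epsilon|(u)
\le\frac C\epsilon\Big(\int_{u-\epsilon}^{u+\epsilon}|\eta_u|\Big)^2
\le C\int_{u-\epsilon}^{u+\epsilon}\eta_u^2 .
\]
It is therefore bounded, and it tends to zero uniformly in $u$ for each $\tau$.
At regular times, $v^\epsilon\to v$ uniformly and $d\mu=(2v_u-\eta)\,du$. By
dominated convergence,
\begin{equation}\label{c2}
\frac{d}{d\tau}\oint\eta\,d\mu=-\oint\eta v\,du,\qquad
\frac{d}{d\tau}\oint\eta^2d\mu=-2\oint(\eta_uv^2+\eta^2v)\,du .
\end{equation}
Finally, adding the first two equations of \eqref{system} and integrating in
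$u$, we get
\[
2v_\tau=2(s-\eta)v_u+\eta^2+W,
\]
where $W$ is a periodic primitive of $v$, bounded locally in time. Thus
$v_\tau$ is bounded in $L^1$ locally in time, and
\begin{equation}\label{c3}
\frac{d}{d\tau}\oint2v^2du=2\oint(\eta_uv^2+\eta^2v)\,du .
\end{equation}
The quantities $M$, $H$, and $G$ are continuous in $\tau$. By
\eqref{c1}--\eqref{c3}, their distributional derivatives vanish, so they are
constant. \qed

\end{document}
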